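\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{The best constant in Wiener's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean square of a Fourier series with non-negative coefficients is
at most a constant times its mean square over $[-\delta,\delta]$.
Wiener's problem asks for the best constant $W(\delta)$, which is known
to lie between $2-2\delta$ and $2$. We find the second term of
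$W(\delta)$ as $\delta\to0$, and we evaluate $W(\delta)$ exactly when
$1/\delta$ is an integer. The value $2$ is taken precisely at
$\delta=1/4,1/5,\dots$, whereas $W(1/3)=4/(4-\sqrt3)$. We also answer a
question of Gorbachev and Tikhonov about convex bodies.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f(x)=\sum c_ne(nx)$, where $e(x)=e^{2\pi ix}$, be an integrable
function on $\T=\R/\Z$ with all $c_n\ge0$. Wiener discovered that such a
function belongs to $L^2(\T)$ as soon as it is square integrable near
the origin. For $0<\delta<1/2$, put
\[
W(\delta)=\sup_f\ \int_\T|f|^2\dd x\Big/
\frac1{2\delta}\int_{-\delta}^{\delta}|f|^2\dd x,
\]
the supremum being over the non-zero $f\in L^2(\T)$ with non-negative
coefficients. Shapiro \cite{Sh} proved that $W(\delta)\le2$, and Hlawka
\cite{Hl} extended this to convex bodies in $\R^n$, with $2^n$ in place
of $2$. Inequalities of the same kind are in common use in number theory
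\cite[Chap.~7]{Mo}; for their constants on the real line see
\cite{EGR}, \cite{Lo}.

The problem of finding $W(\delta)$ was studied by Gorbachev and
Tikhonov \cite{GT}. They showed that
\begin{equation}\label{eq:GT}
2\delta\big(\lceil1/\delta\rceil-1\big)\le W(\delta)\le
\frac{2\delta}{T(\delta)}=2-O(\delta^2),
\end{equation}
where $T(\delta)$, the Tur\'an constant, is the supremum of $\int g$
over the continuous positive definite functions $g$ on $\T$ supported in
$[-\delta,\delta]$ with $g(0)=1$ (cf.~\cite{GM}, \cite{Iv}). For most
$\delta$ these bounds do not decide whether $2-W(\delta)$ has order
$\delta$ or $\delta^2$.

We shall (a) determine the term of order $\delta^2$ in $W(\delta)$ and
show that there is none of order $\delta$, and (b) compute $W(1/q)$ for
all integers $q\ge3$ and find every case of equality in Shapiro's bound.
In addition, a short argument shows that the constant of a shrinking
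convex body always has a limit, a point left open in \cite{GT}. We do
not obtain a closed formula for $W(\delta)$ valid for all $\delta$. The
constructions that give the lower bounds for $W$ are collected in the
last section.

It is convenient to rescale the problem. Since Fourier series converge
in $L^2$, it is enough to consider trigonometric polynomials $f$. Let
$\mu$ be the measure with mass $c_n$ at the point $\delta n$. We also
write $c_x$ for its mass at $x$, so that
$\wh\mu(\xi)=\sum c_xe(-x\xi)=f(-\delta\xi)$. Then
\[
Q(\delta):=\frac2{W(\delta)}=\inf_\mu\int_{-1}^1|\wh\mu(\xi)|^2\dd\xi,
\]
where $\mu$ runs through the finitely supported positive measures on
$\delta\Z$ with $\sum c_x^2=1$. We call these measures
\emph{admissible}. The Fej\'er kernel $\sigma(t)=(\sin\pi t/\pi t)^2$
has Fourier transform $(1-|\xi|)_+$, and therefore
\begin{equation}\label{eq:AB}
\int_{-1}^1|\wh\mu|^2\dd\xi=1+A+B,
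\end{equation}
with
\[
A=\sum_{x\ne y}c_xc_y\,\sigma(x-y),\qquad
B=\int_{-1}^1|\xi|\,|\wh\mu(\xi)|^2\dd\xi .
\]
Shapiro's bound is the observation that $A,B\ge0$. Our task is to find
how small $A+B$ can be.

\section{Short intervals}\label{sec:short}

The behavior of $W(\delta)$ for small $\delta$ is governed by the
continuous periodic function
\[
\Phi(u)=\sum_{k=1}^\infty\frac{\{ku\}(1-\{ku\})}{k^2},
\]
where $\{\cdot\}$ is the fractional part. Note that
$0\le\Phi\le\pi^2/24$ and that $\Phi$ vanishes only at the integers.

\begin{theorem}\label{th:short}
As $\delta\to0$,
\[
W(\delta)=2-8\,\Phi(1/\delta)\,\delta^2+O(\delta^{21/10}).
\]
\end{theorem}

Thus neither side of \eqref{eq:GT} gives the correct second term. For
the left side this is clear. For the right side, take $\delta=2/q$ with
$q$ odd. Then $T(\delta)=(1+\cos(\pi/q))/(q\cos(\pi/q))$ by \cite{GM},
and the bound in \eqref{eq:GT} is $2-\pi^2\delta^2/8+O(\delta^4)$. Since
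$\Phi(1/2)=\pi^2/32$, the true value is $2-\pi^2\delta^2/4+o(\delta^2)$.
We have not tried to optimize the exponent $21/10$.

The plan of the proof is as follows. Seen from a typical atom, a nearly
extremal measure has one dominant atom close to each integer $k$. As the
atoms lie in $\delta\Z$, this one is displaced from $k$ by some amount
$t_k$, and we show that \emph{each} of $A$ and $B$ is essentially at
least the average of $\sum t_k^2/k^2$. That the most evenly spaced
subsets of a lattice minimize such sums is familiar from Hubbard's work
\cite{Hu} on one-dimensional lattice gases.

We detect the masses and the displacements of the atoms by two families
of functions. For an integer $k\neq0$, let
$K_k(t)=(t-k)\sigma(t-k)-t\sigma(t)$ and
\[
U_k(t)=\sum_yc_y\big(\sigma(y-t-k)-\sigma(y-t)\big),\qquad
V_k(t)=\sum_yc_yK_k(y-t).
\]
For a function $F(t)=\int_{-1}^1\wh F(\xi)e(t\xi)\dd\xi$ we write
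\[
\|F\|_*^2=\int_{-1}^1\frac{|\wh F(\xi)|^2}{1-|\xi|}\dd\xi .
\]

\begin{lemma}\label{lem:UV}
For every admissible measure,
\[
\sum_{k\ne0}\frac{\|U_k\|_*^2}{k^2}\le4\pi^2B,\qquad
\sum_{k\ne0}\frac{\|V_k\|_*^2}{k^2}=B,\qquad
\Big|\sum_xc_xV_k(x)\Big|\le|k|B .
\]
\end{lemma}

\begin{proof}
We have
$t\sigma(t)=(2\pi i)^{-1}\int_{-1}^1\operatorname{sgn}(\xi)e(t\xi)\dd\xi$.
Hence, on $[-1,1]$,
\[
\wh U_k=(e(k\xi)-1)(1-|\xi|)\,\wh\mu,\qquad
\wh V_k=\frac{i\operatorname{sgn}\xi}{2\pi}\,(e(k\xi)-1)\,\wh\mu .
\]
The first two assertions follow from the Fourier expansion
\begin{equation}\label{eq:bern}
\sum_{k\ne0}\frac{|e(k\xi)-1|^2}{k^2}=4\pi^2|\xi|(1-|\xi|),\qquad|\xi|\le1 .
\end{equation}
The third sum equals $\int\wh V_k\overline{\wh\mu}\dd\xi$, and
$|e(k\xi)-1|\le2\pi|k\xi|$.
\end{proof}

For the rest of this section $\delta$ is small, implied constants are
absolute, and
\[
R=\delta^{-1/10},\qquad\eta=R^4\delta^2=\delta^{8/5},\qquad
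\gamma=R\sqrt\eta=\delta^{7/10}.
\]
For an atom $x$ of $\mu$, set
\[
a(x)=\frac1{c_x}\sum_{y\ne x}c_y\,\sigma(y-x),
\qquad\text{so that}\qquad\sum_xc_x^2\,a(x)=A .
\]
Let $X$ be the set of atoms with $a(x)\le\eta$. For a set $Z$ of atoms,
we put $P(Z)=\sum_{x\in Z}c_x^2$ and denote the set of the other atoms
by $Z^c$.

\begin{lemma}\label{lem:sample}
If $F$ is real and $\|F\|_*<\infty$, then
\begin{equation}\label{eq:sample}
\sum_{x\in X}F(x)^2\le(1+\eta)\|F\|_*^2,
\end{equation}
and, for every set $Z$ of atoms,
\begin{equation}\label{eq:bad}
\Big|\sum_{x\in Z}c_xF(x)\Big|^2\le(P(Z)+A)\|F\|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
For real numbers $d_x$, the Cauchy-Schwarz inequality gives
\[
\Big|\sum_xd_xF(x)\Big|^2\le\|F\|_*^2\sum_{x,y}d_xd_y\,\sigma(x-y).
\]
The choice $d_x=c_x$ on $Z$, $d_x=0$ elsewhere, yields \eqref{eq:bad}.
Since $2d_xd_y\le d_x^2c_y/c_x+d_y^2c_x/c_y$, the double sum is at most
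$\sum d_x^2(1+a(x))$. The choice $d_x=F(x)$ on $X$, $d_x=0$ elsewhere,
now yields \eqref{eq:sample}.
\end{proof}

We can now describe the nearly extremal measures.

\begin{lemma}\label{lem:structure}
Suppose that $A+B\le2\delta^2$. There is a set $Y\subset X$ with
$P(Y^c)\ll R^{-2}$ having the following property. For $x\in Y$ and
$0<|k|\le R$ there are numbers $t_k(x)\in\delta\Z-k$ such that
$t_k(x)\ll\gamma$ and
\begin{gather}
V_k(x)=c_x\big(t_k(x)+O(\gamma^2)\big),\label{eq:V}\\
a(x)\ge\sum_{0<|k|\le R}\frac{t_k(x)^2}{k^2}-O(\gamma^3).\label{eq:a}
\end{gather}
\end{lemma}

\begin{proof}
If $x,y\in X$ are distinct and, say, $c_x\le c_y$, then
$\sigma(x-y)\le a(x)\le\eta$. Since $\sigma\ge4/\pi^2$ on $[-1/2,1/2]$,
it follows that $|x-y|>1/2$. So for fixed $k$ the intervals
$I_k(x)=[x+k-1/4,\,x+k+1/4]$, $x\in X$, are disjoint, and the numbers
\[
b_k(x)=c_x^{-2}\sum_{y\in I_k(x)}c_y^2\,a(y)
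\]
satisfy $\sum_{x\in X}c_x^2b_k(x)\le A$. By Lemma \ref{lem:UV} and
\eqref{eq:sample}, we also have
\[
\sum_{0<|k|\le R}\ \sum_{x\in X}U_k(x)^2\ll R^2B .
\]
Let $Y$ consist of those $x\in X$ for which $b_k(x)\le\eta$ and
$U_k(x)^2\le\eta c_x^2$ whenever $0<|k|\le R$. Markov's inequality gives
\[
P(Y^c)\ll(A+RA+R^2B)/\eta\ll R^{-2}.
\]

Next we estimate the kernels. For $t\ne0,k$,
\[
\sigma(t-k)=\frac{t^2}{(t-k)^2}\,\sigma(t),\qquad
K_k(t)=\frac{kt}{t-k}\,\sigma(t)=\frac kt\,(t-k)\,\sigma(t-k).
\]
Both functions vanish at $t=0$, and both are $O(k^2\sigma(t))$ if
$|t-k|>1/4$. If $|t-k|\le1/4$, then
\begin{equation}\label{eq:near}
(t-k)^2\ll k^2\sigma(t),
\end{equation}
and so $\sigma(t-k)=1+O(k^2\sigma(t))$ and $K_k(t)=t-k+O(k^2\sigma(t))$.

Fix $x\in Y$ and $0<|k|\le R$, and write $I=I_k(x)$. Since
$k^2a(x)\le\gamma^2$, these estimates show that
\begin{align*}
U_k(x)&=\mu(I)-c_x+O(\gamma^2c_x),\\
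V_k(x)&=\sum_{y\in I}c_y(y-x-k)+O(\gamma^2c_x).
\end{align*}
The first formula gives $\mu(I)=c_x(1+O(\gamma))$. Let $y_k$ be an atom
of largest mass in $I$, and put $t_k=t_k(x)=y_k-x-k\in\delta\Z-k$. We have
\[
\eta c_x^2\ge c_x^2b_k(x)\ge\frac4{\pi^2}
\sum_{\substack{y,y'\in I\\ y\ne y'}}c_yc_{y'}
\ge\frac4{\pi^2}\,\mu(I)\big(\mu(I)-c_{y_k}\big).
\]
Thus the other atoms in $I$ have total mass $O(\eta c_x)$, and
$c_{y_k}=c_x(1+O(\gamma))$. By \eqref{eq:near},
$c_{y_k}t_k^2\ll k^2a(x)c_x$, that is, $t_k\ll\gamma$. The formula for
$V_k(x)$ now reduces to \eqref{eq:V}. Finally,
\[
a(x)\ge\sum_{0<|k|\le R}\frac{c_{y_k}}{c_x}\,\sigma(k+t_k)
=\sum_{0<|k|\le R}(1+O(\gamma))\frac{t_k^2}{k^2},
\]
which implies \eqref{eq:a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:short}]
We have to show that
\[
Q(\delta)=1+4\Phi(1/\delta)\delta^2+O(\delta^{21/10}).
\]
The upper bound for $Q$ is Example \ref{ex:short}. For the lower bound,
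let $\mu$ be admissible. In view of \eqref{eq:AB} and $4\Phi<2$, we may
suppose that $A+B\le2\delta^2$. Set
\[
S=\sum_{0<|k|\le R}\frac1{k^2}\sum_{x\in Y}c_x^2\,t_k(x)^2 .
\]
From \eqref{eq:a} we get $A\ge S-O(\gamma^3)$. From Lemma \ref{lem:UV},
\eqref{eq:sample}, and \eqref{eq:V} we get
\[
(1+\eta)B\ge\sum_{0<|k|\le R}\frac1{k^2}\sum_{x\in Y}V_k(x)^2
\ge S-O(\gamma^3).
\]
Consequently,
\begin{equation}\label{eq:2S}
A+B\ge2S-O(\delta^{21/10}).
\end{equation}

Let $\beta_k=\{k/\delta\}$. The number $t_k(x)/\delta$ belongs to
$\Z-\beta_k$, so it does not lie strictly between $-\beta_k$ and
$1-\beta_k$. In other words,
\begin{equation}\label{eq:lattice}
t_k(x)^2\ge\delta^2\beta_k(1-\beta_k)+\delta(1-2\beta_k)\,t_k(x).
\end{equation}
The linear term is small on average. Indeed, by \eqref{eq:V}, the last
assertion of Lemma \ref{lem:UV}, and \eqref{eq:bad} with $Z=Y^c$,
\[
\sum_{x\in Y}c_x^2\,t_k(x)=\sum_{x\in Y}c_xV_k(x)+O(\gamma^2)
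\ll|k|B+\frac{\|V_k\|_*}{R}+\gamma^2 .
\]
Using the Cauchy-Schwarz inequality and Lemma \ref{lem:UV} once more, we
find
\[
\sum_{0<|k|\le R}\frac1{k^2}\Big|\sum_{x\in Y}c_x^2\,t_k(x)\Big|
\ll B\log R+\frac{\sqrt B}{R}+\gamma^2\ll\frac\delta R .
\]
Therefore \eqref{eq:lattice} gives
\[
S\ge\delta^2P(Y)\sum_{0<|k|\le R}\frac{\beta_k(1-\beta_k)}{k^2}
-O\Big(\frac{\delta^2}R\Big)
\ge2\Phi(1/\delta)\,\delta^2-O(\delta^{21/10}).
\]
Together with \eqref{eq:2S} and \eqref{eq:AB}, this is the required
bound.
\end{proof}

\section{Reciprocals of integers}\label{sec:recip}

Can the constant $2$ actually occur? Theorem \ref{th:short} points to
the values $\delta=1/q$, and for these we have a complete answer.

\begin{theorem}\label{th:recip}
Let $0<\delta<1/2$.
\begin{enumerate}
\item[(a)] $W(\delta)=2$ if and only if $\delta=1/q$ for an integer
$q\ge4$.
\item[(b)] $W(1/3)=4/(4-\sqrt3)=1.7637\ldots$
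\end{enumerate}
\end{theorem}

That $W(\delta)<2$ when $1/\delta\notin\Z$ was shown in
\cite[Thm.~3]{GT}. The equality $W(1/q)=2$ is stated in
\cite[Cor.~5]{GT} for all $q\ge3$, along with its analog for cubes. It
is deduced there by letting $\delta$ increase to $1/q$ in the lower
bound \eqref{eq:GT}. This shows that $W$ has left limit $2$ at $1/q$,
but does not determine $W(1/q)$, and by (b) the statement fails for
$q=3$. For $q\ge4$, part (a) justifies it, also for cubes: take products
of functions of one variable and use Hlawka's bound.

Part (b) can be read as a sharp inequality of Hilbert's type, because
\[
\int_{-1}^1|\wh\mu|^2\dd\xi=2\sum_xc_x^2+
\sum_{x\ne y}c_xc_y\,\frac{\sin2\pi(x-y)}{\pi(x-y)} .
\]

\begin{corollary}
Let $\chi$ be the non-principal character modulo $3$. For every finitely
supported sequence $c_n\ge0$,
\[
\sum_{m\ne n}\frac{\chi(m-n)}{m-n}\,c_mc_n\ge-\frac\pi3\sum_nc_n^2,
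\]
and the constant is best possible.
\end{corollary}

The reason why $q=3$ is exceptional will be visible in Lemma
\ref{lem:rays}: good test functions come from functions $h$ that are
close to the Hardy space $H^2$, have mean zero, and satisfy $h^q\ge0$.
A non-negative function in $H^{1/2}$ is constant \cite{NN}, and this is
an obstruction when $2/q>1/2$. We make the obstruction quantitative by
means of a subharmonic function, a method used for sharp conjugate
function inequalities by Pichorides \cite{Pi} and by Hollenbeck and
Verbitsky \cite{HV}.

Let $\omega=e(1/3)$ and $\alpha=2-\sqrt3$. Define a continuous function
$\Psi$ on $\mathbb C$ by $\Psi(\omega z)=\Psi(z)$ and
\[
\Psi(re^{i\varphi})=r^2\cos(2\varphi-2\pi/3),\qquad0\le\varphi\le2\pi/3 .
\]

\begin{lemma}\label{lem:Psi}
The function $\Psi$ is subharmonic. If $u_0,u_1,u_2\ge0$ and
$H=u_0+\omega u_1+\omega^2u_2$, then for all $z\in\mathbb C$
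\begin{equation}\label{eq:point}
|z-H|^2-\alpha\Psi(z)\ge\frac\alpha4\sum_ju_j^2-\frac12\sum_{i<j}u_iu_j .
\end{equation}
\end{lemma}

\begin{proof}
Off the three rays $\omega^j[0,\infty)$ the function $\Psi$ is harmonic.
Near a point of the positive axis it equals
$(\sqrt3\,|\Im z^2|-\Re z^2)/2$, which is subharmonic. Its means over
circles about the origin are positive, while $\Psi(0)=0$. This proves
the first assertion.

The group generated by $z\mapsto\omega z$ and $z\mapsto\bar z$ preserves
$\Psi$, and it acts on $H$ by permuting the $u_j$. So we may assume that
$H$ lies in the sector $0\le\arg H\le\pi/3$, a fundamental domain of
this reflection group. Among the images of $z$, the one in this sector
is closest to $H$; hence we may assume that $z$ lies there as well. Then
$v_0=u_0-u_2$ and $v_1=u_1-u_2$ are non-negative. Writing
$e^{-\pi i/3}z=x+iy$, we have $\Psi(z)=x^2-y^2$ and
\[
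e^{-\pi i/3}H=x_0+iy_0,\qquad x_0=\frac{v_0+v_1}2,\quad
y_0=\frac{\sqrt3\,(v_1-v_0)}2 .
\]
The minimum of $(x-x_0)^2+(y-y_0)^2-\alpha(x^2-y^2)$ over $\R^2$ is
\[
\frac{\alpha\,y_0^2}{1+\alpha}-\frac{\alpha\,x_0^2}{1-\alpha}
=\frac\alpha4(v_0^2+v_1^2)-\frac12v_0v_1 .
\]
This exceeds the right side of \eqref{eq:point} by
$(1/2-\alpha/4)\big(2u_2(v_0+v_1)+3u_2^2\big)\ge0$.
\end{proof}

Now let $\mu$ be admissible for $\delta=1/3$. For $j$ modulo $3$, let
$\mu_j$ be its restriction to $\Z-j/3$, and let $u_j=\sigma*\mu_j\ge0$.
We put
\[
\Delta=1-\sum_j\int_\R u_j^2\dd t,\qquad E=\sum_{i<j}\int_\R u_iu_j\dd t .
\]
The function $M=\sum_j|\wh\mu_j|^2$ has period $1$ and mean value $1$.
Thus, by Plancherel's theorem,
\begin{equation}\label{eq:Delta}
\Delta=\int_0^1\big(1-\theta^2-(1-\theta)^2\big)M(\theta)\dd\theta
=2\int_0^1\theta(1-\theta)M(\theta)\dd\theta\ge0 .
\end{equation}

\begin{lemma}\label{lem:Hardy}
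We have
\[
\int_{-1}^1\xi^2|\wh\mu(\xi)|^2\dd\xi\ge\frac\alpha2(1-\Delta)-E .
\]
\end{lemma}

\begin{proof}
The function $H=u_0+\omega u_1+\omega^2u_2$ has Fourier transform
$\wh H(\xi)=(1-|\xi|)_+\,\wh\mu(\xi+1)$. Let
$F(z)=\int_0^1\wh H(\xi)e(z\xi)\dd\xi$. Since $|\wh\mu|$ is even,
\[
\int_\R|F-H|^2\dd t=\int_{-1}^0|\wh H|^2\dd\xi
=\frac12\int_{-1}^1\xi^2|\wh\mu|^2\dd\xi .
\]
The function $\Psi\circ F$ is continuous, subharmonic, and bounded in the
closed upper half-plane, so
\[
\pi y\,\Psi(F(iy))\le\int_\R\frac{y^2}{t^2+y^2}\,\Psi(F(t))\dd t,
\qquad y>0 .
\]
Here $F(iy)=O(1/y)$ and $F\in L^2(\R)$. Letting $y\to\infty$, we obtain
$\int_\R\Psi(F)\dd t\ge0$. It remains to take $z=F(t)$ in
\eqref{eq:point} and integrate over $t$.
\end{proof}

The next lemma shows that the smoothing by $\sigma$ costs nothing.

\begin{lemma}\label{lem:transfer}
We have $\ 3E-2A\le\sqrt3\,\Delta/2$.
\end{lemma}

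\begin{proof}
Put $r(t)=\sum_yc_{y+t}c_y\ge0$. Each unordered pair of atoms in
different classes modulo $1$ has exactly one difference in $\Z+1/3$.
Hence
\[
A=2\sum_{t\in\Z+1/3}r(t)\,\sigma(t),\qquad
E=\sum_{t\in\Z+1/3}r(t)\,(\sigma*\sigma)(t).
\]
For these $t$ we have $\sigma(t)=3/(4\pi^2t^2)$ and
\[
(\sigma*\sigma)(t)=\frac1{\pi^2t^2}\Big(1-\frac{\sin2\pi t}{2\pi t}\Big)
=\frac1{\pi^2t^2}-\frac{\sqrt3}{4\pi^3t^3}.
\]
It follows that
\[
3E-2A=-\frac{3\sqrt3}{4\pi^3}\sum_{t\in\Z+1/3}\frac{r(t)}{t^3}
\le\frac{3\sqrt3}{4\pi^3}\sum_{k=1}^\infty
\frac{r(1/3-k)-r(1/3)}{(k-1/3)^3}.
\]
In the last step we dropped the terms with $t>1$ and used
$\sum(k-1/3)^{-3}<27$. In fact,
\[
\sum_{k=1}^\infty\frac k{(k-1/3)^3}\le\frac{27}8+
\Big(\frac65\Big)^3\Big(\frac{\pi^2}6-1\Big)<\frac92 .
\]
For $t\in\Z+1/3$ we can write
\[
r(t)=\int_0^1e(t\theta)\sum_j\wh\mu_j(\theta)\,
\overline{\wh\mu_{j+1}(\theta)}\dd\theta,
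\]
and the sum under the integral is at most $M(\theta)$ in modulus. As
$|\sin\pi k\theta|\le k\sin\pi\theta\le4k\theta(1-\theta)$ on $[0,1]$,
formula \eqref{eq:Delta} gives
\[
|r(1/3-k)-r(1/3)|\le2\int_0^1|\sin\pi k\theta|\,M(\theta)\dd\theta
\le4k\Delta .
\]
Altogether, $3E-2A\le(27/\pi^3)\sqrt3\,\Delta/2$, and $27<\pi^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:recip}]
We begin with (b). We have
\[
\int_{-1}^1(1-|\xi|)|\wh\mu|^2\dd\xi=1+A,\qquad
\int_{-1}^1(1-|\xi|)^2|\wh\mu|^2\dd\xi=1-\Delta+2E,
\]
the second integral being $\int(u_0+u_1+u_2)^2\dd t$. The identity
$1=2(1-|\xi|)-(1-|\xi|)^2+\xi^2$ and Lemmas \ref{lem:Hardy} and
\ref{lem:transfer} now yield
\[
\int_{-1}^1|\wh\mu|^2\dd\xi\ge2-\frac{\sqrt3}2(1-\Delta)+2A-3E
\ge2-\frac{\sqrt3}2 .
\]
So $Q(1/3)\ge2-\sqrt3/2$. The opposite inequality is Example
\ref{ex:three}.

In (a), the equality $W(1/q)=2$ for $q\ge4$ is Example \ref{ex:four}.
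Conversely, suppose that $W(\delta)=2$. Take admissible measures with
$A+B\to0$, and pass to a subsequence along which the probability
measures $|f|^2\dd x$ on $\T$ converge weakly, say to $\nu$. From
$A\to0$ we see that $\wh\nu(n)=0$ unless $\delta n\in\Z$, and from
$B\to0$ that $\nu$ has no mass in $(0,\delta)$. If $\delta$ were
irrational, $\nu$ would be Lebesgue measure, which is impossible. If
$\delta=d/p$ in lowest terms, then $\nu$ is invariant under translation
by $1/p$. For $d\ge2$ the translates of $(0,\delta)$ would cover $\T$.
Hence $d=1$, and $p\ne3$ by (b).
\end{proof}

\section{Convex bodies}\label{sec:convex}

Let $D\subset\R^n$ be a convex body symmetric about the origin. For
small $\delta$, define $W_n(\delta D)$ in the same way as $W(\delta)$,
with $\T^n$ and the mean value over $\delta D$ in place of $\T$ and the
mean value over $[-\delta,\delta]$. Gorbachev and Tikhonov
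\cite[\S1]{GT} noted that $W_n(\delta D)$ has a limit as $\delta\to0$
when $D$ is a cube, and left the case of other bodies open. Rescaling as
in the introduction settles it at once.

\begin{theorem}\label{th:convex}
For every such $D$,
\[
\lim_{\delta\to0}W_n(\delta D)=\sup_\mu\
\frac{|D|\sum_xc_x^2}{\int_D|\wh\mu(\xi)|^2\dd\xi},
\]
where $\mu$ runs through the non-zero, finitely supported positive
measures on $\R^n$.
\end{theorem}

\begin{proof}
The number $W_n(\delta D)$ is the supremum of the same quotient over
those $\mu$ that are supported in $\delta\Z^n$. So it never exceeds the
right side. Given any $\mu$, move each atom to a nearest point of
$\delta\Z^n$. For small $\delta$ the atoms remain distinct, so that
$\sum c_x^2$ is unchanged, and the new transforms tend to $\wh\mu$
uniformly on $D$. Thus $\liminf W_n(\delta D)$ is at least the quotient
belonging to $\mu$.
\end{proof}

\section{Extremal examples}\label{sec:examples}

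We now supply the three upper bounds for $Q$ that were quoted above. In
the first example the atoms are spread as evenly as the lattice allows,
with nearly equal masses. In the other two they form long arithmetic
progressions, along which the masses vary slowly but over a wide range.

All three rest on periodic sequences of coefficients.

\begin{lemma}\label{lem:periodic}
Let $c_n\ge0$ be a non-zero sequence of period $p$, and write
$c_n=\sum_{j\bmod p}C_j\,e(jn/p)$. Then
\[
Q(\delta)\le\frac1\delta\sum_{|j|\le\delta p}|C_j|^2\Big/
\sum_{j\bmod p}|C_j|^2 .
\]
\end{lemma}

\begin{proof}
Let $f_N(x)=\sum_{0\le n<N}c_ne(nx)$. Comparing Fourier coefficients, we
see that $N^{-1}|f_N|^2\dd x$ converges weakly to the measure with mass
$|C_j|^2=|C_{-j}|^2$ at $j/p$. The interval $[-\delta,\delta]$ is
closed, so the upper limit of its masses is at most its mass in the
limit.
\end{proof}

\begin{lemma}\label{lem:rays}
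Let $q\ge3$, and let $h\in L^2(\T)$ be a non-zero function with
$h^q\ge0$. Then
\[
Q(1/q)\le1+\frac2{\|h\|_2^2}\sum_{m\le0}|\wh h(m)|^2 .
\]
\end{lemma}

\begin{proof}
We have $h=\sum_{j\bmod q}e(j/q)\varphi_j$, where the $\varphi_j\ge0$
live on disjoint sets. By approximation in $L^2$ we may suppose that
they are smooth. Put $h_l=\sum_je(lj/q)\varphi_j$, so that $|h_l|=|h|$,
$h_1=h$, and $h_{-1}=\bar h$. Let $p$ be a large multiple of $q$, and
set $c_n=\varphi_j(n/p)$ for $n\equiv-j\pmod q$. Then
\[
c_n=\frac1q\sum_{l\bmod q}\ \sum_{m\in\Z}\wh h_l(m)\,
e\Big(n\Big(\frac lq+\frac mp\Big)\Big).
\]
As $p\to\infty$, the terms with $|m|>\sqrt p$ contribute $o(1)$
uniformly in $n$. The remaining frequencies are distinct modulo $1$.
Those in $[-1/q,1/q]$ are the ones with $l\equiv0$, with $l\equiv1$ and
$m\le0$, and with $l\equiv-1$ and $m\ge0$. The two sums in Lemma
\ref{lem:periodic} therefore tend to
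\[
\frac1{q^2}\Big(\|h\|_2^2+2\sum_{m\le0}|\wh h(m)|^2\Big)
\qquad\text{and}\qquad\frac{\|h\|_2^2}q .\qedhere
\]
\end{proof}

\begin{example}\label{ex:short}
We show that
\[
Q(\delta)\le1+4\Phi(1/\delta)\,\delta^2+O(\delta^3).
\]
Let $d=\lceil\delta^{-2}\rceil$, let $p$ be the largest integer less
than $d/\delta$, and let $L=p/d$. Then $0<1/\delta-L\le\delta^2$. For a
sequence $g_k$ of period $d$ and $\xi\in d^{-1}\Z$, write
$\wh g(\xi)=d^{-1}\sum_{k\bmod d}g_ke(-k\xi)$. Sums over $\theta$ will
run through $1/d,\dots,(d-1)/d$.

Let $\eps_k$ be the sequence $\{kL\}/L$ minus its mean value, so that
$\eps_k\ll\delta$, and put
\[
w_k=-\frac{2\pi}d\sum_{l=1}^{d-1}\eps_{k-l}\cot\frac{\pi l}d .
\]
Since $\sum_\theta(1-2\theta)e(l\theta)$ equals $i\cot(\pi l/d)$ for
$0<l<d$ and vanishes for $l=0$, we have
\[
\wh w(0)=0,\qquad\wh w(\theta)=2\pi i(1-2\theta)\,\wh\eps(\theta).
\]
In particular, the mean square of $w$ is $O(\delta^2)$. Also
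$w_k\ll\delta\log d$, so $1+w_k>0$ for small $\delta$. We apply Lemma
\ref{lem:periodic} to the sequence of period $p$ given by $c_n=1+w_k$ if
$n=\lfloor kL\rfloor$ for some $k\in\Z$, and $c_n=0$ otherwise. By
Parseval's identity,
\begin{equation}\label{eq:den}
L\sum_{j\bmod p}|C_j|^2
=1+4\pi^2\sum_\theta(1-2\theta)^2|\wh\eps(\theta)|^2 .
\end{equation}

If $|j|\le\delta p$, then $|j|<d$. For $\xi=j/d\in(-1,1)$,
\[
L|C_j|=\Big|\frac1d\sum_{k\bmod d}(1+w_k)\,e(\xi\eps_k)\,e(-k\xi)\Big| .
\]
This equals $1$ for $j=0$. For $j\ne0$ it equals
$|\wh w(\xi)+2\pi i\xi\,\wh\eps(\xi)+\rho(\xi)|$, where
\[
\rho(\xi)=2\pi i\xi\,\wh{w\eps}(\xi)+\sum_{s\ge2}
\frac{(2\pi i\xi)^s}{s!}\big((1+w)\eps^s\big)^{\wedge}(\xi).
\]
Parseval's identity and the triangle inequality give
$\sum_{|\xi|<1}|\rho(\xi)|^2\ll\delta^4$. The main term is
$2\pi i(1-\theta)\wh\eps(\theta)$ at $\xi=\theta$, and
$-2\pi i\theta\,\wh\eps(\theta)$ at $\xi=\theta-1$. Hence
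\begin{equation}\label{eq:num}
L^2\sum_{|j|<d}|C_j|^2=1+4\pi^2\sum_\theta
\big(\theta^2+(1-\theta)^2\big)|\wh\eps(\theta)|^2+O(\delta^3).
\end{equation}
We divide \eqref{eq:num} by \eqref{eq:den} and use
$\delta L=1+O(\delta^3)$ to get
\[
Q(\delta)\le1+8\pi^2\sum_\theta\theta(1-\theta)|\wh\eps(\theta)|^2
+O(\delta^3).
\]
By \eqref{eq:bern}, the middle term is
\[
4\sum_{l=1}^\infty\frac1{l^2}\cdot\frac1d\sum_{k\bmod d}
(\eps_{k+l}-\eps_k)^2 .
\]
As a function of $k$, the quantity $L(\eps_{k+l}-\eps_k)$ has mean zero
and takes only the values $\{lL\}$ and $\{lL\}-1$. Its mean square is
thus $\{lL\}(1-\{lL\})$, and the middle term equals $4\Phi(L)/L^2$.
Finally,
\[
|\Phi(L)-\Phi(1/\delta)|\le\sum_{l\ge1}\frac{\min(l\delta^2,1)}{l^2}
\ll\delta^2\log(1/\delta),
\]
and the claim follows.
\end{example}

\begin{example}\label{ex:four}
Let $q\ge4$ and $0<\eps<2/q$. The function
\[
G(z)=z(1-z^q)^{\eps-2/q},
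\]
a perturbation of the $q$-fold symmetric Koebe function, belongs to
$H^2$ because $2/q-\eps<1/2$, and it vanishes at the origin. For
$z=e(t)$ we have $\arg(1-z^q)=\pi\{qt\}-\pi/2$, whence
\[
\arg G(e(t))\equiv\frac{2\pi\lfloor qt\rfloor}q+\frac\pi q
+\pi\eps\Big(\{qt\}-\frac12\Big)\pmod{2\pi}.
\]
Take $h(t)=|G(e(t))|\,e(\lfloor qt\rfloor/q)$. Then $h^q\ge0$ and
$|h(t)-e^{-\pi i/q}G(e(t))|\le\pi\eps|h(t)|/2$. It follows that
\[
\sum_{m\le0}|\wh h(m)|^2\le\frac{\pi^2\eps^2}4\|h\|_2^2 .
\]
We apply Lemma \ref{lem:rays} and let $\eps\to0$. This gives
$Q(1/q)=1$, that is, $W(1/q)=2$.
\end{example}

\begin{example}\label{ex:three}
For $q=3$, let $0<s<1/2$, and let $G$ be the boundary function of
$((1+z)/(1-z))^s\in H^2$. It has mean value $1$, its argument is
$\pm\pi s/2$ on the upper and lower half of the circle, and
$\|G\|_2\to\infty$ as $s\to1/2$. Define real numbers $a,b$ by
\[
(a+b)\cos\frac{\pi s}2=\frac12,\qquad
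(a-b)\sin\frac{\pi s}2=\frac{\sqrt3}2 .
\]
Then $aG+b\overline G=|G|e^{\pm\pi i/3}$, so that
$h=e^{\pi i/3}(aG+b\overline G)$ satisfies $h^3\ge0$ and $|h|=|G|$. As
$s\to1/2$ we have $b\to(1-\sqrt3)/(2\sqrt2)$, and therefore
\[
\frac1{\|h\|_2^2}\sum_{m\le0}|\wh h(m)|^2
=\frac{(a+b)^2+b^2(\|G\|_2^2-1)}{\|G\|_2^2}
\longrightarrow\frac{2-\sqrt3}4 .
\]
By Lemma \ref{lem:rays}, $Q(1/3)\le2-\sqrt3/2$.
\end{example}

\end{document}
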